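\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Ample divisors, monodromy, and cyclic coverings]
{Ample divisors, monodromy, and the middle Betti number of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic covering of degree at least three of a complex projective manifold, branched along a smooth ample divisor, is shown to increase the middle Betti number. No global generation is assumed, and the increase is bounded below in terms of the total Betti number of the base. In particular, the monodromy of the associated Milnor fiber has order equal to the degree of the covering.

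For double coverings, the middle Betti number is unchanged only for an odd dimensional quadric over a projective space, provided that the branch divisor is very ample or is twice a globally generated line bundle. This settles a problem of Lanteri and Struppa, except for double coverings of odd dimensional manifolds satisfying neither condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec1}

Let $X$ be a connected complex projective manifold of dimension $n\geq 1$, let $L$ be an ample line bundle on $X$, and let $D$ be a smooth divisor given by a section $s$ of $L^m$, with $m\geq 2$. Consider the corresponding cyclic covering $\pi:Y\to X$, defined by $z^m=s$ in the total space of $L$. We set
$$U=X\setminus D,\qquad \varepsilon=(-1)^n\chi(U).$$
The affine manifold $F=\pi^{-1}(U)$ is isomorphic to the Milnor fiber $s=1$ of the homogeneous function $s$ on the affine cone over $(X,L)$, and its monodromy $h:F\to F$ generates the covering group.

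By a theorem of Lazarsfeld \cite{La}, one has $b_k(Y)=b_k(X)$ for $k\neq n$. This holds more generally for any connected projective manifold $Y$ embedded in the total space of an ample line bundle and finite and surjective over $X$. Lanteri and Struppa \cite{LS} raised the problem of deciding when the remaining inequality $b_n(Y)\geq b_n(X)$ is an equality. The standard example is
\begin{equation}\label{ex}
m=2,\qquad n \text{ odd},\qquad (X,L)=(\PP^n,\OO(1)),
\end{equation}
where $Y$ is a quadric. The question is whether there are others.

The strongest general results known to us are due to Wi\'sniewski \cite{W}, who allows non-cyclic coverings as well. Leaving aside \eqref{ex}, he shows that $b_n(Y)>b_n(X)$ in the following cases.

(i) $L$ is globally generated and $m\geq n$.

(ii) $X$ is a projective space or a quadric.

\medskip

Our first result applies to every ample line bundle, even one without sections. We write $b(X)=\sum_k b_k(X)$.

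\begin{thm}\label{T1}
For a cyclic covering as above, one has $b_n(Y)-b_n(X)=(m-1)\varepsilon$, and the following hold.

\noindent(i) $\varepsilon\geq b_n(X)$.

\noindent(ii) $mn\,\varepsilon\geq (m-2)\,|\chi(D)|$.

\noindent(iii) If $m\geq 3$, then
$$b_n(Y)-b_n(X)\geq \frac{m-1}{5n+1}\,b(X)>0.$$
\end{thm}

\begin{cor}\label{cor1}
Assume that $m\geq 3$, or that $n$ is even, or that $X$ has a nonzero Betti number in odd degree. Then $(-1)^n\chi(U)>0$, and every $m$-th root of unity $\lambda\neq1$ is an eigenvalue of $h^*$ on $H^n(F,\C)$. In particular $h^*$ has order $m$, and the covering group acts faithfully on $H^n(Y,\Q)$.
\end{cor}

When $L$ is globally generated, the restriction $m\geq n$ in Wi\'sniewski's theorem can be removed for non-cyclic coverings too.

\begin{thm}\label{T2}
Let $L$ be ample and globally generated. Let $Y$ be a connected projective submanifold of the total space of $L$, finite and surjective of degree $m\geq2$ over $X$. Then $b_n(Y)=b_n(X)$ if and only if we are in the situation \eqref{ex}.
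\end{thm}

For double coverings, it is also enough to assume that the branch divisor itself is very ample.

\begin{thm}\label{T3}
Let $Y\to X$ be a cyclic covering as above. Assume that $m\geq3$, or that $n$ is even, or that $L$ is globally generated, or that $D$ is very ample, or that $b_{n-1}(X)=1$. Then the following conditions are equivalent.

\noindent(i) $b_n(Y)=b_n(X)$.

\noindent(ii) $\chi(U)=0$.

\noindent(iii) $h^*$ is the identity on $H^*(F,\C)$.

\noindent(iv) We are in the situation \eqref{ex}.
\end{thm}

\begin{rk}\label{rk1}
We do not settle the problem completely. The case left open is the one in which $m=2$, $n$ is odd, $X$ has no odd rational cohomology, $b_{n-1}(X)>1$, $L$ has base points and $L^2$ is not very ample. We know no example of equality in this case.
\end{rk}

\begin{rk}\label{rk2}
Two classical ideas enter the proof of Theorem \ref{T1}. Part (i) is a lattice argument modulo a prime, in the spirit of the bounds of Thomas and Wood \cite{TW} for submanifolds representing divisible classes in codimension two, and we claim no novelty for it. Part (ii) comes from expanding a Hirzebruch genus around the Euler characteristic, as done by Libgober and Wood \cite{LW}. We apply this expansion to each eigenspace of the covering separately; for $n=1$ the outcome is the Chevalley--Weil formula. The two parts complement each other: if $\varepsilon=0$, the first forces $\chi(D)>0$, while for $m\geq3$ the second forces $\chi(D)=0$.
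\end{rk}

\section{Proof of Theorem \ref{T1} and of Corollary \ref{cor1}} \label{sec2}

We set $\E=\Omega^1_X(\log D)$, $c_k=c_k(\E)$ and $\ell=c_1(L)$, so that $D$ has class $m\ell$. Classes of top degree are identified with numbers, and $c_k=0$ for $k<0$.

The Euler characteristic of $U$ is the top Chern number of the dual of $\E$. Moreover $\E|_D$ is an extension of $\OO_D$ by $\Omega^1_D$. Hence
\begin{equation}\label{chern}
c_n=\varepsilon,\qquad m\,\ell\, c_{n-1}=(-1)^{n-1}\chi(D).
\end{equation}

The decomposition of differential forms into eigensheaves of the covering group is
$$\pi_*\Omega^p_Y=\Omega^p_X\oplus\bigoplus_{j=1}^{m-1}\Lambda^p\E\otimes L^{-j},$$
see Lemma 3.16 in \cite{EV}. By Hodge theory, the eigenspaces of $H^k(Y,\C)$ for the nontrivial characters are therefore
\begin{equation}\label{eig}
H^k(Y,\C)_j=\bigoplus_{p+q=k}H^q(X,\Lambda^p\E\otimes L^{-j}),\qquad 0<j<m.
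\end{equation}
The covering group fixes $Y\setminus F$ pointwise, so $H^k(Y,\C)_j=H^k_c(F,\C)_j$. This space vanishes for $k<n$, since $F$ is smooth and affine. By Poincar\'e duality on $Y$ it vanishes for $k>n$ as well. The Gysin sequence gives in the same way $H^k(F,\C)_j=H^k(Y,\C)_j$ for $0<j<m$.

For $0\leq j<m$ we define
$$a_p(j)=(-1)^{n-p}\chi(X,\Lambda^p\E\otimes L^{-j}),\qquad
\Psi_j(u)=\sum_{p=0}^n a_p(j)\,e^{(p-n/2)u}.$$
The vanishing just proved and \eqref{eig} give
\begin{equation}\label{pos}
a_p(j)=\dim H^{n-p}(X,\Lambda^p\E\otimes L^{-j})\geq0\qquad\text{for } 0<j<m.
\end{equation}

\begin{lem}\label{lem1}
Set $\beta=(\frac m2-j)\ell$. Then
$$\Psi_j(u)=c_n+\beta c_{n-1}\,u+
\Big[\Big(\frac{\beta^2}{2}-\frac{m^2\ell^2}{24}\Big)c_{n-2}
+\frac{c_1c_{n-1}}{12}+\frac{n\,c_n}{24}\Big]u^2+O(u^3).$$
\end{lem}

\proof
Let $x_1,\dots,x_n$ be the Chern roots of $\E$. By the Hirzebruch--Riemann--Roch theorem,
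$$\Psi_j(u)=(-1)^ne^{-nu/2}\int_X\prod_i(1-e^{u+x_i})\;e^{-j\ell}\,\td(X).$$
We have $\td(X)=e^{-K_X/2}\hat A(X)$ and $\sum_ix_i=K_X+m\ell$. Hence
$$\Psi_j(u)=\int_X e^{\beta}\,\hat A(X)\prod_i2\sinh\frac{u+x_i}{2}.$$
Recall that $\hat A(X)=1-p_1(X)/24+\cdots$. The class of $\E$ in $K$-theory is $\Omega^1_X+\OO_X-\OO_X(-D)$, so that $\sum_ix_i^2=p_1(X)-m^2\ell^2$.

Give $u$ and the divisor classes degree one. Up to terms of total degree at least $n+3$, the integrand is
$$\Big(\sum_k c_{n-k}u^k\Big)
\Big(1+\beta+\frac{\beta^2}{2}+\frac{nu^2+2c_1u-m^2\ell^2}{24}\Big).$$
The coefficient of $u^k$ in $\Psi_j$ comes from the part of total degree $n+k$, and the formula follows.
\endproof

\begin{lem}\label{lem2}
Let $H$ be $H^{n-1}(D,\Z)$ modulo torsion, with its intersection form, and let $I\subset H$ be the image of $H^{n-1}(X,\Z)$. Then the following hold.

(i) $I$ is a primitive sublattice of rank $b_{n-1}(X)$, and all intersection numbers on $I$ are divisible by $m$.

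(ii) $b_{n-1}(D)\geq 2b_{n-1}(X)$.

(iii) $\varepsilon=b_n(X)+b_{n-1}(D)-2b_{n-1}(X)$.
\end{lem}

\proof
By the Lefschetz theorem, $H^{n-1}(X,\Z)\to H^{n-1}(D,\Z)$ is injective. Its cokernel embeds in $H^n(X,D;\Z)=H_n(U,\Z)$. This group is torsion free, because $U$ has the homotopy type of an $n$-dimensional complex. Hence $I$ is primitive of the stated rank. For $x,y\in H^{n-1}(X,\Z)$ we have $\int_Dxy=m\int_Xxy\ell$. This proves (i).

Let $r$ be a prime dividing $m$. The lattice $H$ is unimodular, so $H/rH$ carries a nondegenerate bilinear form. By (i), $I/rI$ is a totally isotropic subspace of dimension $b_{n-1}(X)$. This proves (ii).

Finally, the Lefschetz theorem and Poincar\'e duality give $b_k(D)=b_k(X)$ for $k\leq n-2$ and $b_k(D)=b_{k+2}(X)$ for $k\geq n$. Substituting in $\chi(U)=\chi(X)-\chi(D)$ and using $b_{n+1}(X)=b_{n-1}(X)$, we get (iii).
\endproof

\medskip

{\bf Proof of Theorem \ref{T1}.}
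The constant term in Lemma \ref{lem1}, together with \eqref{chern} and \eqref{pos}, shows that
\begin{equation}\label{dim}
\dim H^n(Y,\C)_j=\sum_p a_p(j)=\varepsilon\qquad\text{for }0<j<m.
\end{equation}
The invariant part of $H^n(Y,\C)$ is $H^n(X,\C)$. Therefore $b_n(Y)-b_n(X)=(m-1)\varepsilon$. The claim (i) follows from Lemma \ref{lem2}, (ii) and (iii).

The linear term in Lemma \ref{lem1}, together with \eqref{chern}, gives
\begin{equation}\label{moment}
\sum_{p=0}^n\Big(p-\frac n2\Big)a_p(j)=(-1)^{n-1}\Big(\frac12-\frac jm\Big)\chi(D).
\end{equation}
For $j=1$ the numbers $a_p(1)$ are nonnegative and have sum $\varepsilon$. Hence the left hand side of \eqref{moment} has absolute value at most $n\varepsilon/2$. This proves (ii).

Now let $m\geq3$. Then (ii) gives $|\chi(D)|\leq3n\varepsilon$. By the hard Lefschetz theorem and (i),
\begin{equation}\label{HL}
b_k(X)\leq b_n(X)\leq\varepsilon\qquad\text{for } k\equiv n \pmod 2.
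\end{equation}
Hence the sum $S$ of these Betti numbers is at most $(n+1)\varepsilon$. It follows that
$$b(X)=2S-(-1)^n\chi(X)=2S-\varepsilon-(-1)^n\chi(D)\leq(5n+1)\varepsilon,$$
which proves (iii). \qed

\medskip

We pass to Corollary \ref{cor1}. If $m\geq3$, then $\varepsilon>0$ by Theorem \ref{T1}, (iii). The inequality \eqref{HL} holds for every $m\geq2$. If $n$ is even it gives $\varepsilon\geq b_0(X)=1$, and if $n$ is odd it shows that $\varepsilon$ bounds all the odd Betti numbers of $X$. Thus $\varepsilon>0$ under each of the three assumptions, and the remaining claims follow from \eqref{dim}.

\section{Proof of Theorem \ref{T2}} \label{sec3}

\proof
The divisor $Y$ is defined in the total space of $L$ by a monic equation $z^m+s_1z^{m-1}+\dots+s_m=0$, with $s_i\in H^0(X,L^i)$. Its normal bundle is therefore the pull-back of $L^m$, and
$$\chi(Y)=m\int_X\frac{c(T_X)(1+\ell)}{1+m\ell}
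=\chi(X)+(m-1)\int_X\frac{c(T_X)}{1+m\ell}.$$
By Lazarsfeld's theorem recalled in the Introduction, we get
\begin{equation}\label{diff}
b_n(Y)-b_n(X)=(-1)^n(m-1)\int_X\frac{c(T_X)}{1+m\ell}.
\end{equation}

Let $J$ be the bundle of first order jets of $L$, an extension of $L$ by $\Omega^1_X\otimes L$, and set $\delta_k=c_{n-k}(J)\,\ell^k$ for $0\leq k\leq n$. Since $J^\vee\otimes L$ is an extension of $T_X$ by $\OO_X$, we have
$$c(T_X)=\sum_i(-1)^ic_i(J)(1+\ell)^{n+1-i}.$$
The coefficient of $t^k$ in $(1+t)^{k+1}/(1+mt)$ is $(1-(1-m)^{k+1})/m$. Hence \eqref{diff} becomes
\begin{equation}\label{jets}
b_n(Y)-b_n(X)=\frac{m-1}{m}\sum_{k=0}^n\big((m-1)^{k+1}+(-1)^k\big)\,\delta_k.
\end{equation}

We claim that $\delta_k\geq0$ for all $k$. The bundle $J$ need not be globally generated, so we use the classical class formula. By Bertini's theorem, the intersection $X_k$ of $k$ general members of $|L|$ is smooth of dimension $n-k$, and is empty for $k>n$. By adjunction,
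$$\chi(X_k)-2\chi(X_{k+1})+\chi(X_{k+2})
=\int_X\frac{c(T_X)\,\ell^k}{(1+\ell)^{k+2}}.$$
Insert the above expression for $c(T_X)$. The term of index $i\leq n-k$ involves the coefficient of $t^{n-k-i}$ in $(1+t)^{n-k-i-1}$, which vanishes unless $i=n-k$. Setting $N=n-k$, we obtain
$$\delta_k=(-1)^N\big(\chi(X_k)-2\chi(X_{k+1})+\chi(X_{k+2})\big).$$
For $N=0$ this is $\ell^n>0$. For $N=1$ it is $2g-2+2\ell^n\geq 0$, where $g$ is the genus of the connected curve $X_{n-1}$. For $N\geq2$, the computation used for Lemma \ref{lem2}, (iii), applied to the pairs $(X_k,X_{k+1})$ and $(X_{k+1},X_{k+2})$, gives
\begin{align*}
\delta_k={}&\big(b_N(X_k)-b_{N-2}(X_k)\big)+2\big(b_{N-1}(X_{k+1})-b_{N-1}(X_k)\big)\\
&+\big(b_{N-2}(X_{k+2})-b_{N-2}(X_{k+1})\big).
\end{align*}
Here we used $b_{N-2}(X_{k+1})=b_{N-2}(X_k)$. Each bracket is nonnegative by the hard or the weak Lefschetz theorem, and the claim is proved.

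All the coefficients in \eqref{jets} are nonnegative as well. Assume now that $b_n(Y)=b_n(X)$. Since $\delta_n>0$, its coefficient vanishes, which means that $m=2$ and $n$ is odd. The coefficient of $\delta_{n-1}$ is then positive, so $2g-2+2\ell^n=0$ and hence $\ell^n=1$. Choose $n+1$ general sections of $L$. They have no common zero and define a finite morphism $X\to\PP^n$ of degree one, which is an isomorphism. Thus we are in the situation \eqref{ex}.

Conversely, in that situation $Y$ is a smooth quadric of odd dimension, and $b_n(Y)=b_n(X)=0$.
\endproof

\section{Double coverings and the proof of Theorem \ref{T3}} \label{sec4}

In the next two statements we assume that $m=2$ and $\varepsilon=0$. By Corollary \ref{cor1}, $n$ is odd and $X$ has no odd rational cohomology. By Lemma \ref{lem2}, (iii), we have
\begin{equation}\label{half}
b_{n-1}(D)=2b_{n-1}(X).
\end{equation}

\begin{lem}\label{lem3}
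If $D$ is very ample, then $b_{n-1}(X)=1$.
\end{lem}

\proof
This is clear for $n=1$, so let $n\geq3$. We keep the notation of Lemma \ref{lem2}. By \eqref{half}, the isotropic subspace $I/2I$ of $H/2H$ is equal to its own orthogonal. Hence every element of $I^\perp$ reduces modulo $2$ to an element of $I/2I$. It follows that all the intersection numbers on $I^\perp$ are even.

Embed $D$ in a Lefschetz pencil in $|D|$, and let $\Lambda\subset I^\perp$ be the lattice generated by the vanishing cycles. We use three standard facts, see \cite{Lam}: the rank of $\Lambda$ is $b_{n-1}(D)-b_{n-1}(X)$; the monodromy group is generated by the Picard--Lefschetz transformations $x\mapsto x\pm(x\cdot\delta)\delta$, where $\delta$ is a vanishing cycle; and the vanishing cycles are conjugate up to sign under this group.

Since $x\cdot\delta$ is even for $x\in\Lambda$, the monodromy acts trivially on $\Lambda/2\Lambda$. Thus all the vanishing cycles have the same class in $\Lambda/2\Lambda$, and $\rank\Lambda\leq1$. By \eqref{half} this rank is $b_{n-1}(X)$, which is positive since $n-1$ is even.
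\endproof

\begin{prop}\label{prop1}
If $b_{n-1}(X)=1$, then $(X,L)=(\PP^n,\OO(1))$.
\end{prop}

\proof
By the hard Lefschetz theorem, $H^*(X,\Q)=\Q[\ell]/(\ell^{n+1})$. In particular $\chi(D)=\chi(X)=n+1$, and \eqref{chern} gives
\begin{equation}\label{d1}
\ell\,c_{n-1}=\frac{n+1}{2}.
\end{equation}
The Gysin sequence of $D$ and the Lefschetz theorem show that $H^k(U,\Q)=0$ for $0<k<n$. Since $U$ is affine and $\chi(U)=0$, we get $b_n(U)=1$.

By Deligne's theorem \cite{De}, the spectral sequence $H^q(X,\Lambda^p\E)\Rightarrow H^{p+q}(U,\C)$ degenerates at the first page. As $n$ is odd, it follows that
$$\Psi_0(u)=e^{(a-n/2)u}-e^{-nu/2},$$
where $a$ is the index of the nonzero Hodge graded piece of $H^n(U,\C)$. Comparing the linear terms with Lemma \ref{lem1} gives $a=\ell c_{n-1}=(n+1)/2$. Comparing the quadratic terms then gives
\begin{equation}\label{d2}
\frac{\ell^2c_{n-2}}{3}+\frac{c_1c_{n-1}}{12}=\frac{1-n^2}{8}.
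\end{equation}
On the other hand, $\Psi_1=0$ by \eqref{pos} and \eqref{dim}. Its quadratic term gives
\begin{equation}\label{d3}
-\frac{\ell^2c_{n-2}}{6}+\frac{c_1c_{n-1}}{12}=0.
\end{equation}
From \eqref{d1}, \eqref{d2} and \eqref{d3} we obtain
$$c_1c_{n-1}=\frac{1-n^2}{2}=(1-n)\,\ell\,c_{n-1}.$$
The class $c_1=K_X+2\ell$ is a rational multiple of $\ell$, and $\ell c_{n-1}\neq0$. Hence $-K_X=(n+1)\ell$ in $H^2(X,\Q)$. By the theorem of Kobayashi and Ochiai \cite{KO}, this equality for an ample $L$ implies that $(X,L)=(\PP^n,\OO(1))$.
\endproof

\medskip

{\bf Proof of Theorem \ref{T3}.}
By \eqref{dim} and the discussion following \eqref{eig}, each of the conditions (i), (ii), (iii) is equivalent to $\varepsilon=0$. We have already seen that (iv) implies (i).

Assume that $\varepsilon=0$. Corollary \ref{cor1} shows that $m=2$ and $n$ is odd, so one of the last three assumptions of the theorem holds. If $L$ is globally generated, we conclude by Theorem \ref{T2}. In the other two cases we conclude by Lemma \ref{lem3} and Proposition \ref{prop1}. \qed

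\begin{thebibliography}{00}

\bibitem{De} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{EV} H. Esnault and E. Viehweg, {\it Lectures on Vanishing Theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{KO} S. Kobayashi and T. Ochiai, Characterizations of complex projective spaces and hyperquadrics, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem{Lam} K. Lamotke, The topology of complex projective varieties after S. Lefschetz, Topology 20 (1981), 15--51.

\bibitem{LS} A. Lanteri and D. Struppa, Topological properties of cyclic coverings branched along an ample divisor, Canad. J. Math. 41 (1989), 462--479.

\bibitem{La} R. Lazarsfeld, A Barth-type theorem for branched coverings of projective space, Math. Ann. 249 (1980), 153--162.

\bibitem{LW} A. Libgober and J. Wood, Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types, J. Differential Geom. 32 (1990), 139--154.

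\bibitem{TW} E. Thomas and J. Wood, On manifolds representing homology classes in codimension 2, Invent. Math. 25 (1974), 63--89.

\bibitem{W} J. Wi\'sniewski, On topological properties of some coverings. An addendum to a paper of Lanteri and Struppa, Canad. J. Math. 44 (1992), 206--214.

\end{thebibliography}

\end{document}
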